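\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}

\title[Ground states of Jahn--Teller Hamiltonians]{Ground states of linear Jahn--Teller Hamiltonians: Ham's rule and its exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ham's rule asserts that the ground level of a linear Jahn--Teller Hamiltonian has the symmetry and the degeneracy of the electronic term. We prove that an orbital term of a point group obeys the rule for all couplings and all sets of vibrational modes if and only if its degeneracy is at most three. The icosahedral quartet obeys the rule when the modes have a common frequency, but it can have a simple ground state when two frequencies are present. We also show that, in the multimode $\sE\otimes e$ model, the lowest level of angular momentum $j$ is convex in $j$ and strictly increasing in $|j|$.
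\end{abstract}
\maketitle

\section{Introduction}
A Jahn--Teller Hamiltonian describes a degenerate electronic level of a symmetric molecule, or of an impurity in a crystal, coupled to the vibrations of the nuclei. The subject goes back to Jahn and Teller \cite{JT}; see \cite{BP} for a general account.

Let $\mathcal P$ be a finite point group. An \emph{orbital term} is an orthogonal representation $V$ of $\mathcal P$ which is irreducible over $\mathbb C$. Its dimension $d$ is at most three, except for the quartet $\sG$ and the quintet $\sH$ of the icosahedral groups. Let $\Sym(V)$ be the space of real symmetric matrices on $V$, with inner product $\tr XY$ and an orthonormal basis $(X_a)$.

The vibrations are given by a separable real Hilbert space $\fh$, an orthogonal representation $U$ of $\mathcal P$ on $\fh$, and an injective self-adjoint operator $\omega\ge0$ commuting with $U$. The coupling is a linear map $f:\Sym(V)\to D(\omega^{-1/2})$ with $f(gXg^{-1})=U(g)f(X)$. The Hamiltonian is
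\begin{equation}\label{H}
H=d\Gamma(\omega)-\sum_a X_a\otimes\phi(f(X_a)),\qquad
\phi(u)=\frac{a(u)+a^*(u)}{\sqrt2},
\end{equation}
on $\cH=V_{\mathbb C}\otimes\mathcal F(\fh_{\mathbb C})$, where $\mathcal F$ is the boson Fock space with vacuum $\Omega$. The interaction is infinitesimally $d\Gamma(\omega)$-bounded, so $H$ is self-adjoint on $D(d\Gamma(\omega))$ and bounded below. It commutes with $\hat U(g)=g\otimes\Gamma(U(g))$. As usual, the symbol $\sT\otimes(e+t_2)$, for instance, names the term and the symmetry types of the modes coupled to it.

Put $E=\inf\operatorname{Spec}(H)$ and $\cG=\ker(H-E)$. For finitely many modes $H$ has compact resolvent and $\cG\ne0$. For the existence of ground states with a continuum of modes see \cite{AH}. We say that \emph{Ham's rule holds} for $H$ if $\cG$, unless it is zero, is isomorphic to $V_{\mathbb C}$ as a representation of $\mathcal P$. The rule is sometimes called Ham's theorem, but its basis has been empirical \cite{MD1}. The difficulty is that at strong coupling other levels approach the ground level, often exponentially closely, and a crossing has to be excluded at every coupling.

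We recall what is known. Ham related the order of the lowest levels to Berry's phase for $\sE\otimes e$ \cite{Ham1}, and for $\sT\otimes t_2$ at strong coupling \cite{Ham2}. Similar adiabatic arguments were given for $\sG\otimes(g+h)$ \cite{CO} and for models with maximal continuous symmetry \cite{RY}. In 1996 it was found, by semiclassical and numerical methods, that $\sH\otimes h$ can have a simple ground state \cite{Moate,DMT}. This has been regarded as the single exception among the linear point group models \cite{MD2}. Quadratic couplings, which we do not consider, give further exceptions \cite{KB}. On the rigorous side, upper bounds on $\dim\cG$ are available at weak coupling \cite{Hi}. Recently Iwahara \cite{Iw} proved the rule at all couplings for $\sE\otimes e$ with a single frequency. He also ordered all levels of that model by angular momentum, and left the case of different frequencies open.

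Here we determine the orbital terms for which the rule always holds: they are those with $d\le3$ (Theorem \ref{main}). This covers every orbital term of every non-icosahedral point group, with arbitrary couplings and arbitrarily many modes. For $\sE\otimes e$ with different frequencies we order the lowest levels of all angular momenta (Theorem \ref{order}). For the quartet $\sG$ the rule holds with one frequency (Theorem \ref{Gpos}) and can fail with two (Theorem \ref{Gneg}). To our knowledge this exception has not been noticed before. For $\sH$ we prove the prediction of \cite{Moate,DMT} (Theorem \ref{Hneg}).

The plan is as follows. Section \ref{s2} decomposes $H$ into parts to which the Perron--Frobenius argument applies. Section \ref{s3} proves the rule for $d\le3$ by comparing two such decompositions. Section \ref{s4} orders the levels of $\sE\otimes e$. Sections \ref{s5} and \ref{s6} treat the quartet and the quintet, and Section \ref{s7} lists what remains open.

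\section{Decomposition of $H$ and positivity}\label{s2}
\subsection{The spectral matrix}
Define the vacuum component $\pi:\cG\to V_{\mathbb C}$ by $(v,\pi\Psi)=(v\otimes\Omega,\Psi)$. It intertwines the actions of $\mathcal P$, and $V_{\mathbb C}$ is irreducible. Hence \emph{Ham's rule holds whenever $\pi$ is injective.}

In this section and in Theorem \ref{signed} the group $\mathcal P$ plays no role, and $V$ may be any Euclidean space of finite dimension $d$. The \emph{spectral matrix} of $H$ is the symmetric, measure-valued form
\[
\mu(X,Y)(B)=\big(f(X),1_B(\omega)f(Y)\big),\qquad B\subset(0,\infty).
\]
We call $H$ \emph{minimal} if the vectors $1_B(\omega)f(X)$ span a dense subspace of $\fh$.

\begin{lemma}\label{min}
The pair $(\cG,\pi)$ is determined by $\mu$ up to isomorphism. If $H$ is minimal, the group of all $g\in O(V)$ leaving $\mu$ invariant acts on $\cH$ by operators $\hat U(g)=g\otimes\Gamma(U(g))$ commuting with $H$.
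\end{lemma}
\begin{proof}
The closed span $\fh'$ of the vectors $1_B(\omega)f(X)$ reduces $\omega$. Thus $H=H'\otimes1+1\otimes d\Gamma(\omega'')$, where $H'$ is minimal and $\omega''$ is the part of $\omega$ in $\fh'^\perp$. Since $\omega''$ is injective, the ground states of $H$ are those of $H'$ tensored with the vacuum.

Two minimal models with the same $\mu$ are intertwined by the isometry $1_B(\omega)f(X)\mapsto1_B(\tilde\omega)\tilde f(X)$. In the same way, $U(g)$ is defined by $1_B(\omega)f(X)\mapsto1_B(\omega)f(gXg^{-1})$.
\end{proof}

\subsection{Positive forms}
Let $(e_i)$ be an orthonormal basis of $V$. We say that $H$ is in \emph{positive form} if $\fh=\fh_0\oplus\bigoplus_{k=1}^mL^2(\nu_k)$ and
\begin{equation}\label{pos}
H=d\Gamma(\omega)-\sum_ie_ie_i^{T}\otimes\phi(u_i)-\sum_{k=1}^mT_k\otimes\phi(1_k).
\end{equation}
Here $u_i\in\fh_0$, each $\nu_k$ is a non-zero finite measure on $(0,\infty)$, $\omega$ acts on $L^2(\nu_k)$ as multiplication by the variable, and $1_k\in L^2(\nu_k)$ is the constant function. Each $T_k$ is symmetric with zero diagonal and non-negative entries. We call $L^2(\nu_k)$ the $k$-th \emph{family}.

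We realize the Fock space of $\fh_0$ in the Schr\"odinger representation $L^2(\mathcal Q)$, with $\Omega=1$. The Fock spaces of the families are realized as spaces of symmetric functions. Then
\[
\cH=\bigoplus_{(i,n)}\cH_{i,n},\qquad n\in\mathbb N_0^m,
\]
where $i$ labels the electronic state and $n_k$ counts the quanta in the $k$-th family. Each $\cH_{i,n}$ is a space of functions, and $\Psi\ge0$, $|\Psi|$, $\Psi_\pm$ are understood pointwise.

Join $(i,n)$ to $(j,n+\delta_k)$ whenever $(T_k)_{ij}>0$. For each connected component $C$ of this graph, $\cH_C=\bigoplus_{v\in C}\cH_v$ reduces $H$.

The next lemma is a Perron--Frobenius argument of standard type \cite[Section XIII.12]{RS}. Positivity in the number representation within a symmetry sector was used for the non-commutative harmonic oscillator in \cite{HS} and for the spin-boson model in \cite{DM}.

\begin{lemma}\label{PF}
Let $H$ be in positive form.
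\begin{enumerate}
\item $e^{-tH}$ preserves positivity. If $\Psi\in\cG$ is real, then $|\Psi|,\Psi_\pm\in\cG$.
\item Let $C$ contain $(i,0)$. If $\Psi\in\cG\cap\cH_C$ and $(e_i\otimes\Omega,\Psi)=0$, then $\Psi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $H=H_1-B$, where $B$ is the last sum in \eqref{pos}. On $\cH_{i,n}$ the operator $H_1$ is the sum of $K_i=d\Gamma(\omega|_{\fh_0})-\phi(u_i)$ and a multiplication operator in the remaining variables. The semigroup and the resolvent of $K_i$ improve positivity on $L^2(\mathcal Q)$ \cite[Theorems XIII.44 and XIII.45]{RS}.

For large $s$ the operator $B(H_1+s)^{-1}$ preserves positivity and has norm less than one. By the Neumann series $(H+s)^{-1}$ preserves positivity, and hence so does $e^{-tH}$. For real $\Psi\in\cG$ we get $(|\Psi|,e^{-tH}|\Psi|)\ge e^{-tE}\|\Psi\|^2$, so $|\Psi|\in\cG$. This proves (1).

Let $0\ne\Phi\in\cG\cap\cH_C$ be non-negative. The eigenvalue equation reads $(H_1-E)\Phi_v=(B\Phi)_v$. Its right side is a sum of non-negative terms, each obtained by applying a positive multiple of $a(1_k)$ or $a^*(1_k)$ to $\Phi_w$ for a neighbour $w$ of $v$. Such a term vanishes only if $\Phi_w=0$. Thus $\Phi_v=0$ forces $\Phi_w=0$ for all neighbours $w$. It follows that $\Phi_v\neq0$ for every $v\in C$.

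For $v=(i,0)$ we have $K_i\ge E$ and $(K_i-E)\Phi_v\ge0$. Therefore
\[
\Phi_v\ge(K_i-E+1)^{-1}\Phi_v>0\quad\text{a.e.}
\]
Consequently, for real $\Psi\in\cG\cap\cH_C$, one of $\Psi_\pm$ vanishes, and $(e_i\otimes\Omega,\Psi)\ne0$ unless $\Psi=0$. Taking real and imaginary parts gives (2).
\end{proof}

\section{Ground states of doublets and triplets}\label{s3}
We now state the main result.

\begin{theorem}\label{main}
Let $V$ be an orbital term of dimension $d$. Ham's rule holds for every Hamiltonian \eqref{H} on $V$ if and only if $d\le3$.
\end{theorem}

The sufficiency is a consequence of the following theorem, which holds in every dimension.

\begin{theorem}\label{signed}
Suppose that $\mu$ is invariant under all signed permutations of an orthonormal basis $e_1,\dots,e_d$. Then $\pi$ is injective.
\end{theorem}

By Lemma \ref{min} we may assume that $H$ is minimal. Call an orthonormal basis $(v_i)$ \emph{admissible} if the reflections $r_i=1-2v_iv_i^T$ leave $\mu$ invariant. For such a basis put
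\[
X_{ij}=(v_iv_j^T+v_jv_i^T)/\sqrt2,\qquad i<j.
\]
These matrices transform by distinct non-trivial characters of the group generated by the $r_i$, and the diagonal matrices are invariant. Hence $\mu$ is block diagonal, and $H$ is in positive form. There is one family for each pair with $\mu(X_{ij},X_{ij})\ne0$, and its matrix is $X_{ij}$. These pairs are the edges of a graph on $\{1,\dots,d\}$, the \emph{coupling graph} of the basis.

On $\cH_{l,n}$ the operator $\hat U(r_i)$ is the scalar $(-1)^{\delta_{il}+\sum_jn_{ij}}$. For $I\subset\{1,\dots,d\}$ let $\cH^I$ be the subspace on which $\hat U(r_i)=-1$ for $i\in I$ and $\hat U(r_i)=1$ for $i\notin I$. It is a sum of spaces $\cH_C$. It is zero unless $|I|$ is odd, and $v_i\otimes\Omega\in\cH^{\{i\}}$.

\begin{lemma}\label{euler}
If the coupling graph of an admissible basis is connected, then $\ker\pi\cap\cH^{\{i\}}=0$ for every $i$.
\end{lemma}
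\begin{proof}
Let $\cH_{l,n}\subset\cH^{\{i\}}$. Give each edge $k$ of the coupling graph the multiplicity $n_k+2$. The resulting multigraph is connected. Its vertices of odd degree are $l$ and $i$ if $l\ne i$, and there are none if $l=i$. So it has an Euler trail from $l$ to $i$.

Follow this trail, creating a quantum at the first crossing of each edge and annihilating one at each later crossing. This joins $(l,n)$ to $(i,0)$. Thus $\cH^{\{i\}}$ is a single $\cH_C$, and Lemma \ref{PF}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signed}]
The basis $(e_i)$ is admissible, and the measure $\mu_t=\mu(X_{ij},X_{ij})$ does not depend on the pair. If $\mu_t=0$ or $d=1$, there are no families. The components are then the single vertices $(i,0)$, and Lemma \ref{PF}(2) gives the claim. Otherwise the coupling graph is complete.

Suppose that $\ker\pi\ne0$. This space is invariant under the $\hat U(r_i)$ and under complex conjugation, so it contains a real $\Psi\ne0$ lying in some $\cH^I$. By Lemma \ref{euler},
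\[
I=\{i,a_1,b_1,\dots,a_k,b_k\}\quad\text{with }k\ge1.
\]
Let $\tau_j$ exchange $e_{a_j}$ and $e_{b_j}$. The commuting operators $\hat U(\tau_j)$ preserve $\cH^I$. They also preserve positivity, since they permute the families and act on $L^2(\mathcal Q)$ by second quantization. By Lemma \ref{PF}(1),
\[
\Phi=\prod_{j=1}^k\big(1+\hat U(\tau_j)\big)|\Psi|
\]
is a non-zero ground state in $\cH^I$, fixed by every $\hat U(\tau_j)$. Since $|I|>1$, we have $\pi\Phi=0$.

Now change the basis, replacing each pair $e_{a_j},e_{b_j}$ by $(e_{a_j}\mp e_{b_j})/\sqrt2$. The reflections in the new vectors are $\tau_j$ and $r_{a_j}r_{b_j}\tau_j$. They are signed permutations of the old basis, so the new basis is admissible. Both reflections fix $\Phi$. Hence $\Phi$ belongs to the sector $\cH^{\{i\}}$ of the new basis.

In the new coupling graph $i$ is joined to every other vertex, again with the measure $\mu_t$. Lemma \ref{euler} gives $\Phi=0$, a contradiction.
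\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $d\le3$ we check the hypothesis of Theorem \ref{signed}. The case $d=1$ is trivial.

Let $d=2$. The image of $\mathcal P$ in $O(V)$ contains a reflection, which we take to be diagonal. There is no non-zero invariant traceless matrix, so the identity is $\mu$-orthogonal to the Pauli matrices $\sigma_z$ and $\sigma_x$. These two have opposite parity under the reflection. Thus $\mu$ is diagonal in the basis $1,\sigma_z,\sigma_x$, on which signed permutations act by signs.

Let $d=3$. Up to signs, the image of $\mathcal P$ is the rotation group of a regular solid, so it contains the tetrahedral rotation group. In suitable axes, this group splits $\Sym(V)$ into scalars, traceless diagonal matrices and off-diagonal matrices. These are inequivalent irreducible real representations. Hence they are $\mu$-orthogonal, and on each of them $\mu$ is a measure times the trace form. So $\mu$ is invariant under signed permutations.

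For $d=4$ and $d=5$, Theorems \ref{Gneg} and \ref{Hneg} below give Hamiltonians whose lowest eigenvalue is simple.
\end{proof}

\begin{remark}
In particular, for $\sT\otimes(e+t_2)$ with any finite number of modes, the tunnelling singlet lies strictly above the ground triplet at all couplings. Theorem \ref{signed} also applies in every dimension when $\mu$ is $O(d)$-invariant, as in the models of \cite{RY}.
\end{remark}

\section{No crossing of the lowest $\sE\otimes e$ levels}\label{s4}
In circular coordinates the $\sE\otimes e$ Hamiltonian with $L$ doubly degenerate modes is
\[
H=\sum_{k=1}^L\omega_k(a_k^*a_k+b_k^*b_k)-\sum_{k=1}^Lg_k\big(\sigma_+(a_k+b_k^*)+\sigma_-(a_k^*+b_k)\big),
\]
with $\omega_k,g_k>0$. It commutes with $J=\frac12\sigma_z+\sum_k(a_k^*a_k-b_k^*b_k)$. Let $E(j)$ be its lowest eigenvalue on the subspace $J=j$, where $j\in\mathbb Z+\frac12$. By symmetry $E(j)=E(-j)$.

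\begin{theorem}\label{order}
For all $j$ we have $2E(j)\le E(j-1)+E(j+1)$. Moreover
\[
E(\tfrac12)<E(\tfrac32)<E(\tfrac52)<\cdots.
\]
\end{theorem}

A polynomial is \emph{stable} if it has no zero with all variables in the open upper half-plane. We use the following criterion of Borcea and Br\"and\'en \cite{BB}. Let $T$ be a linear map on the polynomials of degree at most one in each variable $z_x$. If its symbol $T\prod_x(z_x+w_x)$ is stable in $(z,w)$, then $T$ maps stable polynomials to stable polynomials or to zero. The combination of this criterion with the Trotter formula follows the treatment of the exclusion process in \cite{BBL}.

\begin{lemma}\label{xy}
For finitely many spins $\frac12$ with occupation numbers $n_x$, let
\[
K=\sum_x\epsilon_xn_x-\sum_{x<y}t_{xy}(\sigma_+^x\sigma_-^y+\sigma_-^x\sigma_+^y),\qquad \epsilon_x\in\RR,\quad t_{xy}\ge0.
\]
The lowest eigenvalue of $K$ on the subspace $\sum_xn_x=N$ is convex in $N$.
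\end{lemma}
\begin{proof}
Identify the basis vector $(n_x)$ with the monomial $\prod_xz_x^{n_x}$. The operator $e^{tn_x}$, $t\in\RR$, rescales $z_x$ and so preserves stability. For $t>0$, the symbol of $\exp t(\sigma_+^x\sigma_-^y+\sigma_-^x\sigma_+^y)$ is the product of the factors $z_v+w_v$, $v\ne x,y$, and of
\[
q=z_xz_y+w_xw_y+\cosh t\,(z_xw_y+z_yw_x)+\sinh t\,(z_xw_x+z_yw_y).
\]
The Hessian of $q$ has the eigenvalues $1+e^t$, $1-e^t$, $e^{-t}-1$ and $-1-e^{-t}$. Exactly one of them is positive. If $q(\xi+i\eta)=0$ with all entries of $\eta$ positive, then $\xi$ and $\eta$ are $q$-orthogonal and $q(\xi)=q(\eta)>0$. This contradicts the signature, so $q$ is stable.

By the Trotter formula and Hurwitz's theorem, $e^{-\beta K}\prod_x(1+z_x)$ is stable for $\beta>0$. Setting all variables equal, we see that $\sum_NZ_Nz^N$ has only real zeros. Here $Z_N=(\mathbf 1_N,e^{-\beta K}\mathbf 1_N)$, and $\mathbf 1_N$ is the sum of the basis vectors with $N$ particles. Newton's inequalities give $Z_N^2\ge Z_{N-1}Z_{N+1}$.

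Each sector has a non-negative ground state. Hence $-\beta^{-1}\log Z_N$ tends to the lowest eigenvalue of the sector as $\beta\to\infty$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Replace each oscillator by its own block of $m$ spins, according to
\begin{align*}
a_k&\to m^{-1/2}\textstyle\sum_x\sigma_-^x,& a_k^*a_k&\to\textstyle\sum_xn_x,\\
b_k&\to m^{-1/2}\textstyle\sum_x\sigma_+^x,& b_k^*b_k&\to\textstyle\sum_x(1-n_x).
\end{align*}
Up to a constant, the resulting operator $H_m$ is of the form in Lemma \ref{xy}, with $N=J+\frac12+Lm$. So its lowest energy $E_m(j)$ is convex in $j$.

This energy is attained by a non-negative vector, which we may symmetrize within each block. On symmetric vectors, $H_m$ is the matrix of $H$ in the number basis, restricted to occupations at most $m$, with each oscillator matrix element $\sqrt n$ replaced by $\sqrt{n(1-(n-1)/m)}$. The off-diagonal entries of $H$ are non-positive, so $E_m(j)\ge E(j)$. Trial vectors of finite support give $\limsup_mE_m(j)\le E(j)$. Thus $E(j)$ is convex.

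By Theorem \ref{signed} every ground state has a non-zero vacuum component. Hence ground states occur only for $j=\pm\frac12$, and $E(\frac32)>E(\frac12)$. Convexity gives the remaining inequalities.
\end{proof}

\section{The icosahedral quartet}\label{s5}
Identify the icosahedral rotation group with the alternating group on five letters. The term $\sG$ is $V=\{x\in\RR^5:\sum_ix_i=0\}$. Let $P$ be the orthogonal projection onto $V$. For $y\in V$ put $X(y)=P\diag(y)|_V$. Then $\tr X(y)=0$ and $\tr X(y)^2=\frac35|y|^2$. We have
\[
\Sym(V)=\RR1\oplus W_g\oplus W_h,\qquad W_g=\{X(y):y\in V\},
\]
with irreducible summands of dimensions $1$, $4$ and $5$. They are invariant under the full symmetric group $\mathfrak S_5$. On $W_g$ and $W_h$ the form $\mu$ equals the trace form multiplied by measures $\mu_g$ and $\mu_h$.

\subsection{One frequency}
\begin{theorem}\label{Gpos}
If $\mu_g\ge\mu_h$ or $\mu_h\ge\mu_g$, then $\pi$ is injective. In particular Ham's rule holds for multimode $\sG\otimes g$, for multimode $\sG\otimes h$, and for $\sG\otimes(g+h)$ with a common frequency.
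\end{theorem}
\begin{proof}
Use the basis $e_0=(1,1,1,1,-4)/\sqrt{20}$ and
\[
e_1=\tfrac12(1,1,-1,-1,0),\quad e_2=\tfrac12(1,-1,1,-1,0),\quad e_3=\tfrac12(1,-1,-1,1,0).
\]
It diagonalizes the Klein four-group which fixes the letter $5$. The matrices invariant under this group are the diagonal ones. For $\{k,l,m\}=\{1,2,3\}$ the matrices $Y_k=X_{0k}$ and $Z_k=X_{lm}$ span one of the three other isotypic components. Since $(e_0,X(2e_k)e_k)=1/\sqrt5$ and $(e_l,X(2e_k)e_m)=1$, we have
\[
(Y_k+\sqrt5Z_k)/\sqrt6\in W_g,\qquad(-\sqrt5Y_k+Z_k)/\sqrt6\in W_h.
\]

Let $\mu_g=\mu_h+\nu$ with $\nu\ge0$. Then $\mu$ is the spectral matrix of a Hamiltonian in positive form with three families for each $k$. They are $Y_k$ and $Z_k$, both with measure $\mu_h$, and $(Y_k+\sqrt5Z_k)/\sqrt6$ with measure $\nu$. Families with zero measure are omitted.

If instead $\mu_h=\mu_g+\nu$, replace $e_0$ by $-e_0$, which changes the sign of each $Y_k$. In the new basis we use $Y_k$ and $Z_k$ with measure $\mu_g$, and
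\begin{equation}\label{Tk}
T_k=(\sqrt5Y_k+Z_k)/\sqrt6\in W_h
\end{equation}
with measure $\nu$.

If $\nu=0$, then $\mu$ is $O(4)$-invariant and Theorem \ref{signed} applies. Let $\nu\neq0$. By creating a quantum in one of the three $\nu$-families, we can pass from any electronic state to any other. So we can remove all quanta of the other families. After that we can remove those of the $\nu$-families, because their matrices have a non-zero entry in each row. Hence every component contains a vertex $(i,0)$. Lemmas \ref{min} and \ref{PF}(2) finish the proof.
\end{proof}

\subsection{Two frequencies}
Take one $h$ mode with coordinate $q\in W_h$ and one $g$ mode with coordinate $y\in V$. Let $N_h$ and $N_g$ be their number operators. We also regard $q$ as a matrix acting on $V$. Consider
\begin{equation}\label{HG}
H=H_\lambda+\omega_g\big(N_g-\kappa X(y)\big),\qquad H_\lambda=N_h-\lambda q,
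\end{equation}
on $V_{\mathbb C}\otimes L^2(W_h)\otimes L^2(V)$.

\begin{theorem}\label{Gneg}
There are $\lambda,\kappa,\omega_g>0$ for which the lowest eigenvalue of \eqref{HG} is simple.
\end{theorem}

The idea is that a strong $h$ coupling creates ten wells. A slow $g$ mode then suppresses tunnelling between some pairs of wells more than between others, and this changes the ground state. The wells themselves are known; see \cite{CO}. We label them by the two-element subsets $p$ of $\{1,\dots,5\}$.

Let $w_p\in V$ have entries $3/\sqrt{30}$ on $p$ and $-2/\sqrt{30}$ elsewhere. Let $P_h$ be the projection onto $W_h$, and put $q_p=P_h(w_pw_p^T)$. Denote by $m(q)$ the largest eigenvalue of $q$, and set
\[
F(q)=\tfrac12|q|^2-m(q)+\tfrac{25}{72}.
\]

\begin{lemma}\label{wells}
The ten points $q_p$ are distinct, $F(q_p)=0$, and $F(q)\ge c\min_p|q-q_p|^2$ for some $c>0$. The eigenvalue $m(q_p)$ is simple, with eigenvector $w_p$.
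\end{lemma}
\begin{proof}
For unit vectors $x,x'\in V$, subtracting the components along $\RR1$ and $W_g$ gives
\begin{equation}\label{Ph}
\big(P_h(xx^T),P_h(x'x'^T)\big)=(x,x')^2-\tfrac14-\tfrac53\Big(\sum_ix_i^2x_i'^2-\tfrac15\Big).
\end{equation}
In particular $|q_p|^2=\frac{25}{36}$, and $(q_p,q_{p'})=\pm\frac{25}{108}$ for $p\ne p'$. So the $q_p$ are distinct. Also by \eqref{Ph},
\begin{equation}\label{joint}
\tfrac12|q|^2-(x,qx)+\tfrac{25}{72}=\tfrac12|q-P_h(xx^T)|^2+\tfrac56\Big(\sum_ix_i^4-\tfrac7{30}\Big).
\end{equation}

At a critical point of $\sum_ix_i^4$ on the unit sphere of $V$, the $x_i$ are roots of a cubic without quadratic term. Up to order, sign and normalization, $x$ is therefore one of
\[
(4,-1,-1,-1,-1),\quad(3,3,-2,-2,-2),\quad(1,-1,0,0,0),\quad(1,1,-1,-1,0).
\]
The critical values are $\frac{13}{20}$, $\frac7{30}$, $\frac12$ and $\frac14$. So the minimum is $\frac7{30}$, attained exactly at the points $\pm w_p$. There the second derivative in a unit tangent direction $\xi$ is
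\[
12\sum_iw_{p,i}^2\xi_i^2-\tfrac{28}{30}\ge\tfrac23.
\]
Hence \eqref{joint} vanishes at $(x,q)=(\pm w_p,q_p)$ and is at least
\[
c\min_{p,\pm}\big(|q-q_p|^2+|x\mp w_p|^2\big).
\]
Since $F(q)$ is the minimum of \eqref{joint} over $x$, all assertions follow.
\end{proof}

\begin{lemma}\label{ten}
There are $\delta>0$ and real numbers $s_\lambda$ with the following properties as $\lambda\to\infty$. The ten lowest eigenvalues of $H_\lambda$ are $s_\lambda+o(1)$, and the others are at least $s_\lambda+\delta-o(1)$. The spectral subspace of the first ten has a real orthonormal basis $(\varphi_p)$ such that
\[
\hat U(\sigma)\varphi_p=\varphi_{\sigma p}\quad(\sigma\in\mathfrak S_5),\qquad\|\varphi_p-w_p\otimes\gamma_p\|\to0.
\]
Here $\gamma_p$ is a positive normalized Gaussian, centred at $\lambda q_p$, whose covariance does not depend on $\lambda$.
\end{lemma}
\begin{proof}
Up to an additive constant, which we drop,
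\[
H_\lambda=L_\lambda+\lambda(m(q)-q),\qquad L_\lambda=-\tfrac12\Delta+\lambda^2F(q/\lambda).
\]
We use the harmonic approximation \cite{Si}. Suppose that a smooth, polynomially bounded potential $F\ge0$ has finitely many zeros, all non-degenerate, and is bounded away from zero at infinity. Then the $n$-th eigenvalue of $L_\lambda$ converges to that of the direct sum of the harmonic oscillators at the zeros. Our $F$ is smooth near its zeros and lies between two such potentials which agree with it there. So the conclusion applies to it.

The ten oscillators are equivalent by symmetry. Let $s$ be their ground energy and $\delta$ their gap. Let $\gamma_p$ be their ground states, centred at $\lambda q_p$. Cut them off radially to the balls $B_p$ of radius $\sqrt\lambda$ about these centres, and normalize them. This changes them by $o(1)$. Since $(\gamma_p,L_\lambda\gamma_p)\to s$, the projection onto their span is asymptotic in norm to the lowest spectral projection of rank ten. Thus
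\begin{equation}\label{gap}
L_\lambda-s\ge\delta\Big(1-\sum_p|\gamma_p\rangle\langle\gamma_p|\Big)-o(1).
\end{equation}

On $B_p$ let $x(q)$ be the smooth unit eigenvector for $m(q)$ with $x(\lambda q_p)=w_p$. Then $|\nabla x|=O(\lambda^{-1})$, and $\lambda(m(q)-q)\ge c'\lambda^2(1-xx^T)$ on $B_p$ for some $c'>0$. The vectors $\theta_p=\gamma_px$ have disjoint supports. They satisfy $(\theta_p,H_\lambda\theta_p)\to s$ and $\|\theta_p-w_p\otimes\gamma_p\|\to0$. As $H_\lambda\ge L_\lambda$, the ten lowest eigenvalues tend to $s$.

Let $\psi$ be a unit vector orthogonal to all $\theta_p$, and put $\psi^\perp=(1-xx^T)\psi$ on each $B_p$. Then
\[
\Big|\int\gamma_p\psi\,dq\Big|\le\|\psi^\perp\|_{L^2(B_p)}+o(1).
\]
By \eqref{gap},
\[
(\psi,(H_\lambda-s)\psi)\ge\delta-o(1)+(c'\lambda^2-2\delta)\sum_p\|\psi^\perp\|^2_{L^2(B_p)}\ge\delta-o(1).
\]
This bounds the eleventh eigenvalue from below. It follows that the spectral projection $P_\lambda$ of the first ten satisfies $\|P_\lambda\theta_p-\theta_p\|\to0$. Symmetric orthonormalization of the vectors $P_\lambda\theta_p$ gives the $\varphi_p$.
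\end{proof}

Let $A_1$ be the adjacency matrix of the relation $p\cap p'=\emptyset$, that is, of the Petersen graph. Let $A_2$ be that of the relation $|p\cap p'|=1$. The space $\mathbb C^{10}$ splits into representations $\sA$, $\sG$, $\sH$ of dimensions $1$, $4$, $5$. On them $A_1$ has the eigenvalues $3,-2,1$, and $A_2$ has the eigenvalues $6,1,-2$.

By symmetry, the matrix of $H_\lambda$ in the basis $(\varphi_p)$ has the form $\bar E_\lambda+\eta_\lambda M_\lambda$. Here $\eta_\lambda\ge0$, and $M_\lambda$ is a real combination of $A_1$ and $A_2$ whose coefficients form a unit vector. Theorem \ref{Gpos} excludes a tenfold ground level, so $\eta_\lambda>0$. Lemma \ref{ten} gives $\eta_\lambda\to0$ and $\bar E_\lambda=s_\lambda+o(1)$. From now on $\lambda\to\infty$ along a sequence for which
\[
M_\lambda\to M=t_1A_1-t_2A_2,\qquad t_1^2+t_2^2=1.
\]
We need no asymptotic formula for the tunnelling amplitudes, only one sign.

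\begin{lemma}\label{sign}
We have $t_2\ge0$.
\end{lemma}
\begin{proof}
In the basis $(-e_0,e_1,e_2,e_3)$ the operator $H_\lambda$ is in positive form. Its families are the three oscillators along the matrices \eqref{Tk}. Let $\psi_p$ be $w_p$ times the ground state of $N_h$ translated by $\lambda q_p$.

For $p=\{3,4\}$ and $p=\{2,4\}$, the vector $-w_p$ has non-negative coordinates in this basis. Then $\tr(q_pT_k)=(w_p,T_kw_p)\ge0$. So the coherent state in $\psi_p$ has non-negative coefficients in the number basis of the three families, and it is a positive function of the other two coordinates. Thus $-\psi_p\ge0$ for these two pairs.

By Lemma \ref{ten}, $(\varphi_{p'},\psi_p)\to c_0\delta_{pp'}$ for some $c_0>0$. For $t>0$, Lemmas \ref{PF}(1) and \ref{ten} give
\[
0\le\big(\psi_{\{3,4\}},e^{-t(H_\lambda-\bar E_\lambda)/\eta_\lambda}\psi_{\{2,4\}}\big)\longrightarrow c_0^2\,(e^{-tM})_{\{3,4\},\{2,4\}}.
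\]
The right side is $c_0^2t_2t+O(t^2)$ as $t\to0$.
\end{proof}

Let $1_p\in\RR^5$ be the indicator vector of $p$. Let $D(y)$ be the diagonal $10\times10$ matrix with entries $(w_p,X(y)w_p)=(y,1_p)/6$.

\begin{lemma}\label{eff}
There are $\kappa,\ep>0$ such that
\[
K=N_g-\kappa D(y)+\ep M\quad\text{on }\mathbb C^{10}\otimes L^2(V)
\]
has a simple lowest eigenvalue.
\end{lemma}
\begin{proof}
Write $\kappa=6\sqrt{2S}$ and $d_p=\sqrt S\,P1_p$. Up to a constant, $K=K_0+\ep M$, where
\[
K_0=\bigoplus_pN_p,\qquad N_p=(a-d_p)^*\cdot(a-d_p).
\]
The kernel of $N_p$ is spanned by the normalized coherent state $c_p$ with $ac_p=d_pc_p$, and $(c_p,c_{p'})=e^{-|d_p-d_{p'}|^2/2}$. The squared distance $|d_p-d_{p'}|^2$ is $4S$ for disjoint pairs and $2S$ for pairs with one common element.

Let $R=\bigoplus_pR_p$ be the inverse of $K_0$ on the complement of its kernel, extended by zero. The kernel carries each of $\sA,\sG,\sH$ once. So for small $\ep$ the bottom of the spectrum of $K$ consists of three levels $E_\Lambda$, $\Lambda=\sA,\sG,\sH$, and non-degenerate perturbation theory applies to each. For a unit vector $z\in\ker K_0$ of type $\Lambda$,
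\begin{align}\label{RSP}
E_\Lambda={}&\ep(z,Mz)-\ep^2(z,MRMz)\\
&+\ep^3\big[(z,MRMRMz)-(z,Mz)\|RMz\|^2\big]+O(\ep^4).\notag
\end{align}
The remainder is uniform in $S$, because $K_0$ has gap $1$ and $M$ is fixed. The compression of $M$ to $\ker K_0$ is
\[
t_1e^{-2S}A_1-t_2e^{-S}A_2.
\]

If $t_2>0$, choose $S$ so large that this matrix has its lowest eigenvalue only on $\sA$. Then choose $\ep$ small.

By Lemma \ref{sign}, the remaining case is $t_2=0$, $t_1=\pm1$. Two disjoint pairs have no common neighbour in the Petersen graph. Two distinct intersecting pairs $p,p'$ have exactly one, say $r$, and $(d_p-d_r,d_{p'}-d_r)=3S$. Hence the compression of $MRM$ is a constant plus $\rho A_2$, where for large $S$
\[
\rho=(c_p,R_rc_{p'})=e^{-4S}\sum_{n\ge1}\frac{(3S)^n}{n\,n!}\ge\frac{e^{-4S}(e^{3S}-1-3S)}{3S}\ge\frac{e^{-S}}{4S}.
\]

Next, if $p\cap r=\emptyset$, then in the state $c_p$ the observable $N_r$ has a Poisson distribution with mean $4S$. Splitting according to whether $N_r\ge2S$ or $N_r<2S$, we obtain
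\[
\|R_rc_p-(4S)^{-1}c_p\|=O(S^{-3/2}).
\]
The $(p,p')$ entry of the compression of $MRMRM$ is a finite sum of terms $\pm(R_rc_p,R_{r'}c_{p'})$ with $p\cap r=p'\cap r'=\emptyset$. For $p\ne p'$ it is therefore $O(S^{-5/2})$. The diagonal entries are equal by symmetry.

Thus \eqref{RSP} becomes
\[
E_\Lambda=C(S,\ep)-\ep^2\rho\,\alpha_\Lambda+O\big(\ep e^{-2S}+\ep^3S^{-5/2}+\ep^4\big),
\]
where $(\alpha_\sA,\alpha_\sG,\alpha_\sH)=(6,1,-2)$. Take $\ep=S^{5/4}e^{-S}$. The error is then $O(\ep^2e^{-S}S^{-5/4})=o(\ep^2\rho)$. So $E_\sA$ is strictly the lowest level for large $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gneg}]
Fix $\kappa$ and $\ep$ as in Lemma \ref{eff}, and put $\omega_g=\eta_\lambda/\ep$. Then
\[
\omega_g^{-1}(H-\bar E_\lambda)=\ep\eta_\lambda^{-1}(H_\lambda-\bar E_\lambda)+N_g-\kappa X(y).
\]
Decompose this operator with respect to $\Pi=P_\lambda\otimes1$. By Lemma \ref{ten}, its $\Pi$-block differs from $K$ by at most $o(1)(N_g+1)$ in the sense of forms. The complementary block is at least $\ep\delta/(2\eta_\lambda)-C$. The off-diagonal part of the form is bounded by
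\begin{multline*}
C\|(N_g+1)^{1/2}\Pi\psi\|\,\|(1-\Pi)\psi\|\\
\le\eta_\lambda^{1/2}\|(N_g+1)^{1/2}\Pi\psi\|^2+C^2\eta_\lambda^{-1/2}\|(1-\Pi)\psi\|^2.
\end{multline*}
The operator $N_g+1$ is form bounded by $K$. By the min-max principle, the two lowest eigenvalues of $\omega_g^{-1}(H-\bar E_\lambda)$ converge to those of $K$. They are therefore distinct for large $\lambda$ in our sequence.
\end{proof}

\section{The icosahedral quintet}\label{s6}
The term $\sH$ is the space $V$ of real symmetric traceless $3\times3$ matrices, with the trace norm and the action by conjugation. For $Q\in V$ define $L(Q)\in\Sym(V)$ by
\[
L(Q)u=Qu+uQ-\tfrac23\tr(Qu).
\]
The spherical $\sH\otimes h$ Hamiltonian is $H=N-\lambda L(Q)$ on $V_{\mathbb C}\otimes L^2(V)$, where $N$ is the number operator. The following statement, and the absence of a Berry phase behind it, were found in \cite{Moate,DMT}.

\begin{theorem}\label{Hneg}
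For all large $\lambda$ the lowest eigenvalue of $H$ is simple.
\end{theorem}

Let $S^4$ be the unit sphere of $V$, and put $B(\theta)=2/\sqrt6-L(\theta)$ for $\theta\in S^4$.

\begin{lemma}\label{sphere}
We have $B\ge0$. Let $\mathcal K$ be the space of real $\psi\in H^1(S^4;V)$ with $B\psi=0$ a.e. The minimum $\beta$ of $\|\nabla\psi\|^2$ over $\psi\in\mathcal K$, $\|\psi\|=1$, is attained, and no two minimizers are orthogonal.
\end{lemma}
\begin{proof}
For a unit vector $u\in V$ we have $\tr u^4=\frac12$, so $|u^2-\frac13|=1/\sqrt6$. Hence $(u,L(\theta)u)=2\tr(\theta u^2)\le2/\sqrt6$. Equality holds if and only if
\[
u^2=Y(\theta):=\tfrac13+\theta/\sqrt6.
\]
The matrix $Y(\theta)$ is positive definite except on the orbit $\Sigma$ of $\diag(1,1,-2)/\sqrt6$, which is a compact surface.

Off $\Sigma$, let $s_1\ge s_2\ge s_3>0$ be the eigenvalues of $\sqrt Y$. The identity $(\tr Y)^2=2\tr Y^2$ factors as in Heron's formula and gives $s_1=s_2+s_3$. So $s_1$ is simple. The traceless symmetric square roots of $Y$ are therefore $\pm u(\theta)$, where $u(\theta)$ has the eigenvalues $s_1,-s_2,-s_3$. Thus, on the connected set $S^4\setminus\Sigma$, the kernel of $B$ is spanned by a smooth unit vector field $u$.

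In particular $\mathcal K\ne0$, and minimizers exist by Rellich's theorem. Write a minimizer as $\psi=\chi u$ with scalar $\chi$. Then $|\nabla\psi|^2=|\nabla\chi|^2+\chi^2|\nabla u|^2$ off $\Sigma$. Since $\Sigma$ has codimension two, it is removable for $H^1$. Hence $|\chi|u$ belongs to $\mathcal K$ and is also a minimizer.

Both $\chi$ and $|\chi|$ then solve $(-\Delta+|\nabla u|^2-\beta)\chi=0$ off $\Sigma$. By elliptic regularity and the strong maximum principle, $\chi$ is continuous and has no zeros there. So it has a fixed sign, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hneg}]
Put $Q=r\theta$ and $R=2\lambda/\sqrt6$. After multiplying wave functions by $r^2$ and adding a constant, $H$ becomes
\begin{equation}\label{polar}
\tfrac12\big(-\partial_r^2+(r-R)^2-1\big)+r^{-2}\big(1-\tfrac12\Delta_\theta\big)+\lambda rB(\theta)
\end{equation}
on $L^2(dr\,d\theta)$. We extend functions by zero to $r<0$. All three terms are non-negative. The first is at least $1-|\gamma\rangle\langle\gamma|$, where $\gamma(r)=\pi^{-1/4}e^{-(r-R)^2/2}$.

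Let $I=[R-\sqrt R,R+\sqrt R]$. As a trial vector take $\gamma$, smoothly cut off to $I$, times a minimizer from Lemma \ref{sphere}. This shows that the ground energy of \eqref{polar} is at most $R^{-2}(1+\beta/2+o(1))$.

Suppose that there are two real orthonormal ground states $\Psi_1,\Psi_2$ along a sequence $\lambda\to\infty$. Put $\psi_j(\theta)=\int_I\gamma(r)\Psi_j(r,\theta)\,dr$. The bound on the first term of \eqref{polar} gives $(\psi_i,\psi_j)\to\delta_{ij}$. By the Cauchy--Schwarz inequality, the bounds on the other two terms give
\[
\|\psi_j\|^2+\tfrac12\|\nabla\psi_j\|^2\le(R+\sqrt R)^2R^{-2}\big(1+\beta/2+o(1)\big),\qquad(\psi_j,B\psi_j)\to0.
\]
Along a subsequence the $\psi_j$ converge weakly in $H^1$ and strongly in $L^2$. Their limits are two orthogonal minimizers in $\mathcal K$. This contradicts Lemma \ref{sphere}.
\end{proof}

\section{Concluding remarks}\label{s7}
Theorem \ref{main} concerns orbital terms. It does not cover the spinor terms $\Gamma_8$ and $\Gamma_9$ of the double groups. In particular, we do not know whether the rule holds for $\Gamma_8\otimes(e+t_2)$ with arbitrarily many frequencies.

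Theorem \ref{order} treats the lowest level of each angular momentum. The ordering of the higher levels, proved in \cite{Iw} for one frequency, remains open for different frequencies.

The proof of Theorem \ref{Gneg} uses a strong $h$ coupling and a $g$ mode whose frequency is comparable to the tunnelling splitting. It gives no numerical values. It would be of interest to find how close the two frequencies can be when the singlet crosses the quartet.

\end{document}
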